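# The Seiberg–Witten invariant conjecture for surface singularities with a finite symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Némethi and Nicolaescu proved that the Seiberg–Witten invariant of the link computes the geometric genus of a normal surface singularity with a good $\mathbb C^*$-action and rational homology sphere link. We show that the $\mathbb C^*$-action can be replaced by a single automorphism of finite order with rational quotient. In particular, the formula holds for every isolated singularity $z^n=f(x,y)$ with rational homology sphere link, whatever the number of branches of $f$. We deduce this from a theorem that strictly extends the known result for splice quotients. Examples show that the restrictions we impose on the group and on the spin$^c$ structure cannot be dropped.

## 1. Introduction

Let $(X,o)$ be a normal complex surface singularity whose link $\Sigma$ is a rational homology sphere. Let $\pi:\tilde X\to X$ be a good resolution. Its exceptional divisor $E=\bigcup_{w\in V}E_w$ is a tree of smooth rational curves, with dual graph $\Gamma$. Write $L=\bigoplus\mathbb ZE_w$, let $L'\subset L\otimes\mathbb Q$ be the dual lattice, and put $H=L'/L=H_1(\Sigma,\mathbb Z)$. Let $K\in L'$ be the canonical class.

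A line bundle on $\tilde X$ is *natural* if some positive power of it has the form $\mathcal O(l)$ with $l\in L$. Each $c=\sum c_wE_w\in L'$ is the Chern class of a unique natural line bundle $\mathcal O(c)$.

Let $\mathbf{sw}(\sigma)$ be the modified Seiberg–Witten invariant of $(\Sigma,\sigma)$. We use the sign of [NN2, NN3], which is opposite to that of [BN2]. Put
$$\mathfrak s(c)=\mathbf{sw}([c]*\sigma_{can})-\frac{(K-2c)^2+|V|}{8}.$$
For $h\in H$, consider the statement
$$h^1(\tilde X,\mathcal O(c))=\mathfrak s(c)\quad\text{for all $c$ of class $h$ with all $c_w>-1$.}\tag{SW$_h$}$$
It does not depend on the resolution (Lemma 1). For $h=0$ it is equivalent to
$$p_g=\mathbf{sw}(\sigma_{can})-\frac{K^2+|V|}{8},$$
the identity conjectured in [NN1]. The version for all $h$ is from [N1].

### Known results

The main theorem of [NN2] is (SW$_0$) for singularities with a good $\mathbb C^*$-action. The strongest generalization of it that I know concerns the splice quotients of Neumann and Wahl, which include the rational and the weighted homogeneous singularities. For these, Némethi and Okuma [NO] proved (SW$_0$), and Braun and Némethi [BN2] proved (SW$_h$) for all $h$.

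In addition, (SW$_0$) is known for:

- suspensions $z^n=f(x,y)$ with $f$ **irreducible** ([NN3], extending [NW1]);
- Newton nondegenerate hypersurfaces [S];
- Gorenstein elliptic singularities (see [BN2, §2.1]);
- superisolated singularities with unicuspidal tangent cone [FLMN, BL].

It is false in general, even for hypersurfaces [LMN].

### New results

A *cut* is a germ of a smooth curve meeting $E$ transversally at a smooth point of $E$. Let $B$ be a finite set of disjoint cuts, and let $\Gamma_B$ be the dual tree of $E\cup B$. Let a finite group $G$ act on $\Gamma_B$, preserving $V$ and the self-intersection numbers. This action need not be faithful, and it need not come from an action on $X$.

**Definition.** The pair $(B,G)$ is a *symmetric end-curve system* if:

- **(S1)** $G$ fixes at least one cut in $B$;
- **(S2)** for every $w\in V$, the stabilizer $G_w$ fixes at least two neighbours of $w$ in $\Gamma_B$;
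- **(S3)** the sum of the cuts in each $G$-orbit maps to a $\mathbb Q$-Cartier divisor on $X$.

For $G=1$ we call $B$ an *end-curve system*. By the End Curve Theorem [NW2], such a system exists on some resolution exactly when $X$ is a splice quotient. For general $G$, the individual cuts need not be $\mathbb Q$-Cartier.

**Theorem A.** *If $\tilde X$ carries a symmetric end-curve system $(B,G)$, then* (SW$_h$) *holds for every $G$-invariant $h\in H$, and in particular for $h=0$.*

**Theorem B.** *Let a finite group $G$ act on $(X,o)$. Assume that $G$ is cyclic, or has odd order, or preserves an irreducible curve germ through $o$. Assume also one of the following:*

1. *$X/G$ is rational or smooth;*
2. *more generally, a good resolution of $X/G$ carries an end-curve system, and $X\to X/G$ is unramified outside the image of its cuts.*

*Then* (SW$_h$) *holds for every $G$-invariant $h$. In particular,*
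$$p_g=\mathbf{sw}(\sigma_{can})-\frac{K^2+|V|}{8}.$$

There is no Gorenstein hypothesis, and in case 1 there is no condition on the branch curve.

**Corollary C.** *Assuming always that the link is a rational homology sphere,* (SW$_0$) *holds for:*

1. *every singularity with an automorphism of finite order that does not have the eigenvalue $1$ on $H^1(\tilde X,\mathcal O)$;*
2. *every singularity $z^n=f(x,y)$ with $f$ reduced; here $\mathbf{sw}(\sigma_{can})=-\operatorname{sign}(F)/8$, where $F$ is the Milnor fibre;*
3. *every normal surface singularity of multiplicity two.*

Theorem A with $G=1$ is the theorem of Braun and Némethi. Corollary C(1) contains the main theorem of [NN2], and C(2) removes the irreducibility hypothesis from [NN3]. I do not claim that these theorems contain the other three families listed above.

Section 6 gives a hypersurface covered by Theorem B that lies in none of the known families listed above. It also shows that Theorem B fails for $G=(\mathbb Z/2)^2$, and fails for non-invariant $h$.

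The induction on the graph follows Okuma [O] and Braun–Némethi [BN2], and the surgery formula of [BN2] is our only input from Seiberg–Witten theory. The use of value sets along end curves comes from [NW2]. The comparison of analytic and topological Poincaré series goes back to [CDG, N2]. The new step is Proposition 3, which constructs monomial bases using only orbit sums of cuts.

## 2. Preliminaries

We regard $\tilde X$ as a germ along $E\neq\emptyset$, and we allow $X$ to be smooth. Since $H^1(\tilde X,\mathbb Z)=0$, there is an exact sequence
$$0\to H^1(\tilde X,\mathcal O)\to\operatorname{Pic}\tilde X\xrightarrow{c_1}L'\to0.$$
Its kernel is uniquely divisible, which gives the existence and uniqueness of $\mathcal O(c)$.

Call a divisor $D$ *natural* if $\mathcal O(D)$ is natural. This is equivalent to $\pi_*D$ being $\mathbb Q$-Cartier. If $X$ is rational, every divisor is natural.

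Define $E_w^*\in L'$ by $(E_w^*,E_w)=1$ and $(E_w^*,E_u)=0$ for $u\ne w$. All coefficients of $E_w^*$ are negative.

### The analytic side

For a line bundle $\mathcal L$ with Chern class $c$, put $M(\mathcal L)=H^0(\tilde X\setminus E,\mathcal L)$. This is the double dual of the $\mathcal O_{X,o}$-module $H^0(\tilde X,\mathcal L)$. Hence it is finitely generated, its elements are meromorphic along $E$, and the number
$$\bar h(\mathcal L)=h^1(\tilde X,\mathcal L)+\dim M(\mathcal L)/H^0(\tilde X,\mathcal L)$$
is finite.

For $0\neq s\in M(\mathcal L)$, write $\operatorname{div}s=l+A$, where $l\in L$ and $A\geq0$ has no exceptional component. Then
$$l=c-\sum_w(A\cdot E_w)E_w^*\ \geq\ c.\tag{2.1}$$

Define the *defect* $\Delta(c)=\mathfrak s(c)-\bar h(\mathcal O(c))$.

**Lemma 1.** *The defect depends only on $h=[c]$, and not on the resolution. It vanishes if and only if* (SW$_h$) *holds.*

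*Proof.* For $l\in L$ with $l\geq0$, the sequence $0\to\mathcal L(-l)\to\mathcal L\to\mathcal L|_l\to0$ gives
$$\bar h(\mathcal L(-l))-\bar h(\mathcal L)=\chi(\mathcal L|_l)=(c,l)-\tfrac12(l,l+K).\tag{2.2}$$
The right side also equals $\mathfrak s(c-l)-\mathfrak s(c)$. Pulling back by a blow-up changes neither $\bar h$ nor $(K-2c)^2+|V|$. Finally, if all $c_w>-1$, then (2.1) gives $l\ge0$ for every $s$, so $\bar h=h^1$. ∎

Fix $v\in V$. For $\mathcal L=\mathcal O(c)$ and $k\in\mathbb Z$, put
$$F_k=\{s\in M(\mathcal L):\operatorname{ord}_{E_v}s\geq k\},\qquad a_k(c)=\dim F_k/F_{k+1}.$$
By (2.1), $F_k=M(\mathcal L)$ for $k\le\lceil c_v\rceil$. Also $a_k(c)=a_0(c-kE_v)$.

### The topological side

Let $\delta_w$ be the valency of $w$ in $\Gamma$, and let $[t^m]$ denote the coefficient of $t^m$ in a Laurent series at $0$. For $x\in L'$, put
$$\zeta(x)=\prod_{w\in V}[t^{(x,E_w)}](1-t)^{\delta_w-2}.$$
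Define $\zeta^+(x)$ in the same way, with $\delta_v$ replaced by $\delta_v+1$. Set
$$q_k(c)=\sum_{l\in L,\ l_v=k}\zeta(c-l),\qquad q_k^+(c)=\sum_{l\in L,\ l_v=k}\zeta^+(c-l).$$
Only nonnegative combinations $c-l$ of the $E_w^*$ contribute. So both sums are finite, and both vanish for $k<c_v$. Again $q_k(c)=q_0(c-kE_v)$, and likewise for $q^+$.

Let $\Gamma_i$ be the components of $\Gamma\setminus v$, and let $v_i\in\Gamma_i$ be the neighbour of $v$. Let $c_i\in L'(\Gamma_i)$ have the same degrees as $c$ on the curves of $\Gamma_i$. Put
$$Q_i(t)=\sum_jq_j^+(c_i)\,t^j,$$
computed in $\Gamma_i$ with distinguished vertex $v_i$.

A cycle $l$ with $l_v=0$ is a sum of cycles $l_i\in L(\Gamma_i)$. For such a cycle, the factors of $\zeta(c-l)$ belonging to $\Gamma_i$ multiply to $\zeta^+(c_i-l_i)$, and $(c-l,E_v)=(c,E_v)-\sum_i(l_i)_{v_i}$. Summing over the $l_i$ gives
$$q_0(c)=[t^{(c,E_v)}]\frac{\prod_i\big((1-t)Q_i(t)\big)}{(1-t)^2},\qquad
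q_0^+(c)=[t^{(c,E_v)}]\frac{\prod_i\big((1-t)Q_i(t)\big)}{1-t}.\tag{2.3}$$

**Surgery formula** ([BN2, Theorem 1.0.1]). *Suppose that $-1<c_v\leq0$. Let*
$$\mathcal H(t)=\frac1{|H|}\sum_{\chi\in\hat H}\chi([c])^{-1}\prod_{w\in V}\Big(1-\chi([E_w^*])\,t^{-|H|(E_w^*,E_v^*)}\Big)^{\delta_w-2},$$
*and let $\mathcal H^{pol}$ be the polynomial for which $\mathcal H-\mathcal H^{pol}$ has negative degree. Then*
$$\mathfrak s(c)=\mathcal H^{pol}(1)+\sum_i\mathfrak s_{\Gamma_i}(c_i).\tag{2.4}$$

By orthogonality of characters,
$$\mathcal H(t)=\sum_{k\geq0}q_k(c)\,t^{|H|(k-c_v)}.\tag{2.5}$$

## 3. Comparing the two sides

Let $\tilde X_i$ be the germ of $\tilde X$ along the curves of $\Gamma_i$. By Grauert's criterion it resolves a normal germ $X_i$. The curve $C_i=E_v\cap\tilde X_i$ is a cut on $\tilde X_i$. Write $\Delta_i$ for the defect on $\tilde X_i$.

The analytic part of the next proposition is a version of Okuma's additivity formula [O]. We prove it because we need it beyond splice quotients.

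**Proposition 2.** *Suppose that a nonzero $f\in\mathfrak m_{X,o}$ has divisor $Z+A$ on $\tilde X$, where $Z\in L$ and the strict transform $A$ misses every $E_w$ with $w\ne v$.*

1. *Each $C_i$ is natural on $\tilde X_i$, and natural line bundles on $\tilde X$ restrict to natural line bundles on $\tilde X_i$.*
2. *Let $-1<c_v\leq0$. For sufficiently divisible $n$, there is a polynomial $P$ with*
$$P(m)=\sum_{0\le k<mn}\big(q_k(c)-a_k(c)\big)\ \text{ for }m\gg0,\qquad P(0)=\Delta(c)-\sum_i\Delta_i(c_i).$$

*Proof.* (1) On $\tilde X_i$, the divisor of $f$ is $Z_vC_i$ plus an exceptional cycle, and $Z_v>0$. So $C_i$ is natural. Hence every $\mathcal O(l)$ with $l\in L$ restricts to a natural bundle, and then so does every natural bundle.

(2) Replacing $f$ by a power, we may take $n=Z_v$. Put $\mathcal L=\mathcal O(c)$ and $\mathcal L_i=\mathcal L|_{\tilde X_i}$. Let $\rho:\tilde X\to X'$ contract all the $\Gamma_i$ to normal points, and put
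$$\mathcal F_k=(\rho_*\mathcal L(-kE_v))^{**}.$$
Then $H^0(X',\mathcal F_k)=F_k$. The definition of $\mathcal F_0$ and the Leray spectral sequence give exact sequences
$$0\to H^0(\mathcal L)\to F_0\to\bigoplus_iM(\mathcal L_i)/H^0(\mathcal L_i)\to H^1(\rho_*\mathcal L)\to H^1(\mathcal F_0)\to0,$$
$$0\to H^1(\rho_*\mathcal L)\to H^1(\mathcal L)\to\bigoplus_iH^1(\mathcal L_i)\to0.$$
Counting dimensions, we obtain an identity valid for any line bundle:
$$\bar h(\mathcal L)-\sum_i\bar h(\mathcal L_i)=\dim M(\mathcal L)/F_0+h^1(X',\mathcal F_0).\tag{3.1}$$

Apply (3.1) to $\mathcal L(-mZ)\cong\mathcal L(mA)$. This bundle restricts to $\mathcal L_i$ on $\tilde X_i$, and its associated sheaf on $X'$ is $\mathcal F_{mn}$.

The divisor $\rho(A)$ is Cartier and has positive degree on the only exceptional curve of $X'\to X$, so it is relatively ample. Since $\mathcal F_{k+n}\cong\mathcal F_k(\rho(A))$, relative Serre vanishing gives
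$$H^1(X',\mathcal F_k)=0\quad\text{for }k\gg0.\tag{3.2}$$
Using (2.2), we conclude that for $m\gg0$,
$$\sum_{0\le k<mn}a_k(c)=\bar h(\mathcal L)-\sum_i\bar h(\mathcal L_i)+m(c,Z)-\tfrac12(mZ,mZ+K).\tag{3.3}$$

On the topological side, $\mathcal H-\mathcal H^{pol}$ has negative degree and has poles only at roots of unity. Its Taylor coefficients are therefore given by a quasipolynomial in all degrees $\geq0$. If $n$ is a period, the sum of its first $mn|H|$ coefficients is a polynomial in $m$ that vanishes at $m=0$.

By (2.5), it follows that for $m\gg0$ the sum $\sum_{0\le k<mn}q_k(c)$ is a polynomial in $m$ with constant term $\mathcal H^{pol}(1)$. Subtract (3.3) and use (2.4). ∎

## 4. Monomial bases and the proof of Theorem A

Let $(B,G)$ be a symmetric end-curve system. Choose a $G$-fixed cut $C\in B$, meeting $E_v$ at a point $p$. Then $G$ fixes $v$. By (S3), some positive multiple of $\pi(C)$ is the divisor of a function, so Proposition 2 applies to $v$.

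Let $v_1,\dots,v_r$ be the neighbours of $v$ in $\Gamma_B$ other than $C$. Some of them may be cuts. By (S2), we may number them so that $G$ fixes $v_1$. Let $p_i\in E_v$ be the corresponding points, $T_i$ the component of $\Gamma_B\setminus v$ containing $v_i$, and $G_i$ the stabilizer of $v_i$.

**The branches inherit the hypothesis.** Suppose that $v_i$ is exceptional. Let $B_i$ consist of $C_i$ and the cuts in $T_i$. Then $(B_i,G_i)$ is a symmetric end-curve system on $\tilde X_i$:

- (S1) holds because $G_i$ fixes $C_i$.
- (S2) holds because $G_w\subset G_i$ for $w\in T_i$, and the neighbours of $w$ are unchanged.
- (S3) follows from Proposition 2(1), since a $G$-orbit that meets $T_i$ meets it in a single $G_i$-orbit.

**Value sets.** For a line bundle $\mathcal L$, put
$$S(\mathcal L)=\{\operatorname{ord}_p(s|_C):s\in M(\mathcal L),\ s|_C\neq0\}\subset\mathbb Z.$$
The restrictions $s|_C$ form a nonzero fractional ideal of the irreducible curve germ $\pi(C)$, whose normalization is $C$. So $S(\mathcal L)$ is bounded below and contains all large integers.

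**Monomials.** Call a nonzero $s\in M(\mathcal L)$ a *monomial* if its divisor is supported on $E\cup B$ and is $G$-invariant as a formal sum of vertices of $\Gamma_B$.

**Proposition 3.** *Let $c\in L'$ be $G$-invariant, let $\mathcal L=\mathcal O(c)$, and let $k\in\mathbb Z$. Then:*

- **(a)** $a_k(c)=q_k(c)$;
- **(b)** *$q_k^+(c)=1$ if $k\in S(\mathcal L)$, and $q_k^+(c)=0$ otherwise;*
- **(c)** *if $k\in S(\mathcal L)$, there is a monomial with order $k$ along $E_v$ and order $0$ along $C$.*

*Proof.* We use induction on $|V|$. When $|V|=1$, all the $v_i$ are cuts and the argument needs no inductive hypothesis.

If $v_i$ is exceptional, put $S_i=S(\mathcal L|_{\tilde X_i})$, formed with the cut $C_i$. If $v_i$ is a cut, put $S_i=\mathbb Z_{\geq0}$. Set
$$m_i=\min S_i,\qquad d=(c,E_v)-\sum_{i\geq2}m_i.$$
By (b) for the branches, $S_i$ is determined by the graph and by $c$. Hence $m_i$ is constant on $G$-orbits.

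*Step 1: construction of sections.* For each $j\in S_i$ there is a $G_i$-invariant divisor $D_i(j)$, supported on the curves of $T_i$, such that:

- its coefficients on cuts are nonnegative;
- its coefficient at $v_i$ is $j$;
- $D_i(j)\cdot E_w=(c,E_w)$ for all exceptional $w\in T_i$.

If $v_i$ is exceptional, this is (c) for the branch. If $v_i$ is a cut, take $j$ times that cut.

For $i\geq2$, choose $D_i(m_i)$ for one index in each $G$-orbit, and use its translates for the other indices. The translates are well defined by $G_i$-invariance. They have the three properties above because $G$ preserves $c$ and the intersection numbers. For $j\in S_1$, put
$$D(j)=D_1(j)+\sum_{i\geq2}D_i(m_i)+(d-j)\,C.$$

This divisor has degree $(c,E_w)$ on every $E_w$, including $E_v$. It is $G$-invariant, hence natural by (S3). Therefore $\mathcal O(D(j))\cong\mathcal L$, and $D(j)$ is the divisor of a meromorphic section $s_j$ of $\mathcal L$.

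If $j\leq d$, then $s_j$ is a monomial in $F_0\setminus F_1$, and $s_j|_{E_v}$ has order $j$ at $p_1$.

*Step 2: for $i\geq2$, we have $S_i=m_i+\mathbb Z_{\geq0}$.* We may assume that $v_i$ is exceptional. Choose $j$ with $j,j+1\in S_1$, and put $u=s_{j+1}/s_j$. Then
$$\operatorname{div}u=D_1(j+1)-D_1(j)-C.$$
So $u$ is holomorphic on $\tilde X_i$. Its restriction to $E_v$ has divisor $p_1-p$, and is therefore an isomorphism $E_v\to\mathbb P^1$.

Thus $u-u(p_i)$ is a holomorphic function on $\tilde X_i$ whose restriction to $C_i$ has a simple zero. Multiplying sections by it shows that $S_i+1\subset S_i$.

*Step 3: the sections $s_j$ with $j\in S_1$ and $j\leq d$ form a basis of $F_0/F_1$.* Restriction embeds $F_0/F_1$ in the space of rational sections of $\mathcal L|_{E_v}$.

Let $s\in F_0\setminus F_1$. Then $s|_{E_v}$ is regular outside $p_1,\dots,p_r$, and its order at $p_i$ lies in $S_i$ by the definition of $S_i$. Its total degree is $(c,E_v)$, so its order at $p_1$ is at most $d$.

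The dimension of a space of rational sections equals the number of orders its nonzero elements take at a given point. By Step 1, the $s_j$ realize each possible order exactly once. This proves the claim.

*Step 4: the topological count.* By induction, $Q_i(t)=\sum_{j\in S_i}t^j$ when $v_i$ is exceptional. Use the same formula to define $Q_i$ when $v_i$ is a cut. Then $(1-t)Q_i=1$ for cuts, so these indices may be included in (2.3).

By Step 2, $(1-t)Q_i=t^{m_i}$ for $i\geq2$. Thus (2.3) becomes
$$q_0(c)=\#\{j\in S_1:j\leq d\},\qquad q_0^+(c)=\begin{cases}1&d\in S_1,\\0&d\notin S_1.\end{cases}$$

Now apply Steps 1–4 to each of the invariant classes $c-kE_v$. This proves (a), together with the following statement for every $k$.

> $(*)$ The space $F_k/F_{k+1}$ has a basis of monomials with pairwise distinct orders along $C$. One has $q_k^+(c)=1$ if one of these orders is $0$, and $q_k^+(c)=0$ otherwise.

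*Step 5: proof of (b) and (c).* If $q_k^+(c)=1$, the monomial of order $0$ along $C$ given by $(*)$ shows that $k\in S(\mathcal L)$, and it is the monomial required in (c).

Conversely, let $s\in M(\mathcal L)$ satisfy $\operatorname{ord}_p(s|_C)=k$. Then $e=\operatorname{ord}_{E_v}s\leq k$. Choose such an $s$ with $e$ maximal, and expand its class in the basis $(*)$ of $F_e/F_{e+1}$.

Suppose that only monomials vanishing along $C$ occur. Subtracting them increases $e$ without changing $s|_C$, which contradicts maximality. So the monomial of order $0$ along $C$ occurs with nonzero coefficient. Then $\operatorname{ord}_p(s|_C)=e$. Hence $k=e$ and $q_k^+(c)=1$. ∎

**Proof of Theorem A.** We use induction on $|V|$. Let $h$ be $G$-invariant. Its unique representative $c$ with all coefficients in $(-1,0]$ is also $G$-invariant. Propositions 2 and 3(a) give
$$\Delta(c)=\sum_i\Delta_i(c_i),$$
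where the sum runs over the components of $\Gamma\setminus v$ and is empty if $|V|=1$.

Each $c_i$ is $G_i$-invariant, and $\tilde X_i$ carries the symmetric end-curve system $(B_i,G_i)$. By induction and Lemma 1, every term vanishes. So $\Delta(c)=0$, which is (SW$_h$). ∎

## 5. Group actions

**Proof of Theorem B.** We may assume that the action is faithful. The link $\Sigma/G$ of $Y=X/G$ is a rational homology sphere.

Case 1 is contained in case 2. Indeed, take an embedded good resolution of the branch curve, and add cuts until every exceptional curve has at least two neighbours. All these cuts are natural because $Y$ is rational.

So let $\tilde Y$ carry an end-curve system $\bar B$ as in case 2. Let $\bar D$ be the union of $\bar B$ and the exceptional divisor of $\tilde Y$. The normalized pull-back $W\to\tilde Y$ of $X\to Y$ is a Galois cover with group $G$, unramified outside the normal crossing divisor $\bar D$.

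By the local structure of such covers [BHPV, III.5], $W$ has only Hirzebruch–Jung singularities, and they lie over double points of $\bar D$. Resolving them minimally gives a $G$-equivariant good resolution $\tilde X$ of $X$. The preimage of $\bar D$ in $\tilde X$ is $E\cup B$, where $B$ is a set of disjoint cuts. We check that $(B,G)$ is a symmetric end-curve system.

*(S2).* At a point of $W$ over a double point of $\bar D$, the resolution inserts a chain, possibly empty, between two curves. These two curves lie over different components of $\bar D$. The stabilizer of the point therefore preserves both of them, and every curve of the chain. This proves (S2) for the inserted curves. It also shows that no element of $G$ exchanges two adjacent vertices of $\Gamma_B$.

Any other exceptional curve $E_w$ maps onto an exceptional curve $\bar E_w$ of $\tilde Y$. This map is the quotient by the image $\bar G_w$ of $G_w$ in $\operatorname{Aut}(E_w)=PGL_2(\mathbb C)$. It is unramified outside the double points of $\bar D$.

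We claim that $\bar G_w$ is cyclic. If $G$ is cyclic, this is clear. If $G$ has odd order, it follows from the classification of finite subgroups of $PGL_2(\mathbb C)$. If $G$ preserves an irreducible curve germ, it fixes the point $x$ where the strict transform meets $E$. Since $E$ is a tree, $G_w$ then fixes the point of $E_w$ nearest to $x$, and a finite subgroup of $PGL_2(\mathbb C)$ with a fixed point is cyclic.

If $\bar G_w=1$, then $G_w$ fixes all neighbours of $w$. There are at least two of them, because $\bar E_w$ has at least two. If $\bar G_w\neq1$, its two fixed points are ramification points of $E_w\to\bar E_w$. They are therefore double points of $E\cup B$, and they give two fixed neighbours.

*(S1).* A group acting on a finite tree without inverting an edge has a nonempty subtree of fixed vertices. By (S2), every exceptional vertex of this subtree has at least two neighbours in it. So the subtree contains a cut.

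*(S3).* Each orbit in $B$ consists of the cuts lying over one cut of $\bar B$. A multiple of the image of that cut in $Y$ is the divisor of a function. The pull-back of this function to $X$ is $G$-invariant, so its divisor is a multiple of the image of the orbit sum.

Theorem A now applies. ∎

**Proof of Corollary C.** (1) Let $G$ be generated by the automorphism, and take an equivariant resolution. The space $\tilde X/G$ has only quotient singularities, which are rational. Hence
$$p_g(X/G)=\dim H^1(\tilde X,\mathcal O)^G=0,$$
and Theorem B applies.

(2) The group $\mu_n$ acts on $z$ with smooth quotient. The signature formula follows from the standard identity $8p_g+\operatorname{sign}(F)+K^2+|V|=0$; see [NN3, §1].

(3) Such a singularity has an equation $z^2=f(x,y)$. ∎

To recover the theorem of [NN2], let $X$ have a good $\mathbb C^*$-action. By Pinkham [P], the weight zero part of $H^1(\tilde X,\mathcal O)$ is $H^1(\mathbb P^1,\mathcal O)=0$. So C(1) applies to any root of unity of sufficiently large order.

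## 6. Examples

A *cusp branch* is the graph formed by a $(-1)$-vertex joined to a $(-2)$-vertex and a $(-3)$-vertex, attached to the rest of the graph at the $(-1)$-vertex. Resolving an ordinary cusp of a curve on a smooth surface creates a cusp branch and lowers the self-intersection of the curve by $6$.

### 6.1. A singularity outside the known families

Put $g=y^2-x^3$ and
$$X=\{z^2=f(x,y)\},\qquad f=(g^2-x^8)^3+x^{23}y.$$

Blow up the plane five times at the successive infinitely near points of $g=0$. The curves $E_1,\dots,E_5$ have self-intersections $-3,-2,-2,-2,-1$. The curve $E_3$ meets $E_1,E_2,E_4$, and $E_4$ meets $E_5$. The orders of $f$ along these curves are $12,18,36,42,48$, all even.

Near $E_1\cup\dots\cup E_4$, the function $f/g^6$ is a unit. Along $E_5\setminus E_4$, the functions $s=y/x$ and $t=g/x^4$ are coordinates, with $E_5=\{s=0\}$ and
$$f=x^{24}\big((t^2-1)^3+s\big).$$
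So $f$ is reduced with two branches, and the normalized double cover of the blown-up plane is smooth. It contains two copies of $E_1\cup\dots\cup E_4$. Over $E_5$ it contains a rational curve of self-intersection $-2$ with two ordinary cusps.

The minimal good graph of $X$ therefore has a central $(-14)$-vertex with four branches: two cusp branches and two copies of $E_1\cup\dots\cup E_4$. The link is a rational homology sphere, so (SW$_0$) holds by Corollary C. However:

- **No splice quotient has this link.** The semigroup condition [NW2, §1], at the central vertex in the direction of a cusp branch, would require the determinant $1$ of that branch to lie in the semigroup $\langle2,3\rangle$.
- **No Newton nondegenerate hypersurface has this link.** For those, the nodes of the graph come from compact faces of the Newton diagram, which form at most three arms [BN1, §2.3]. Here the subtree spanned by the nodes has four ends.
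- **$X$ is not a suspension $z^n=f_0$ with $f_0$ irreducible.** Since $X$ has multiplicity two, either $n=2$ or $f_0$ has multiplicity two. In the first case the Tjurina algebras of $f_0$ and $f$ agree, so the two curves are isomorphic by the Mather–Yau theorem. In the second case $X$ is weighted homogeneous, hence a splice quotient.
- **$X$ is neither elliptic nor superisolated.** One of its resolutions contains an irreducible curve of arithmetic genus two, and superisolated double points are rational.

### 6.2. Theorem B fails for the Klein four-group

This is the smallest group that is neither cyclic nor of odd order. Put
$$f_1=x^3+y^4,\qquad f_2=y^3+x^4,\qquad f_3=x+y.$$
Let $X$ be the normalization of $\{z_1^2=f_1f_3,\ z_2^2=f_2f_3\}$. The group $(\mathbb Z/2)^2$ acts on $X$ with quotient $(\mathbb C^2,0)$.

Blow up the origin of $\mathbb C^2$, with exceptional curve $\bar E$. The normalized pull-back $W$ is branched exactly along the three disjoint smooth strict transforms of the curves $f_i=0$. So $W$ is smooth. These strict transforms have contact orders $3,3,1$ with $\bar E$.

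The preimage of $\bar E$ thus has four ordinary cusps and self-intersection $-4$. Its normalization is a connected $(\mathbb Z/2)^2$-cover of $\mathbb P^1$ with three branch points, so it is rational. The good graph is a $(-28)$-vertex $v$ with four cusp branches, and the link is a rational homology sphere.

*The geometric genus.* The nontrivial eigensheaves of the cover have degrees $-2,-2,-3$ on $\bar E$. On the blown-up plane, a line bundle of degree $-m<0$ has $h^1=\binom m2$. Hence
$$p_g=1+1+3=5.$$

*The Seiberg–Witten side.* The equation of a cusp vanishes to order $6$ along the $(-1)$-curve of its cusp branch. So for $c=-kE_v$, each branch has value set $6k+\{0,2,3,4,\dots\}$.

Each branch resolves a smooth point, so Proposition 3(b) applies to it with the trivial group, after adding cuts. By (2.3),
$$q_k(0)=[t^{4k}]\frac{(1-t+t^2)^4}{(1-t)^2}.$$
This gives $q_0=1$, $q_1=6$, and $q_k=4k-3$ for $k\geq2$. The polynomial part of $\sum q_kT^k$ is therefore $4+5T$. The branches contribute $0$ to (2.4), so
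$$\mathbf{sw}(\sigma_{can})-\frac{K^2+|V|}{8}=9\neq5=p_g.$$

### 6.3. The invariance of $h$ is necessary

Let $X=\{z^2=x^4+y^9+xy^7\}$. Theorem B applies with $G=\mathbb Z/2$. This singularity is a positive weight deformation of $z^2=x^4+y^9$ and has the same star-shaped graph, but it is not a splice quotient [NW2, Example 10.4]. We show that (SW$_h$) fails for some $h$.

Take the minimal good resolution, with central vertex $v$. Proposition 2 applies with the function $x^4-y^9$. Each $X_i$ is a cyclic quotient singularity in which $C_i$ has smooth image. So $\Delta_i=0$, and every value set on a leg has the form $m_i+\mathbb Z_{\geq0}$.

It follows that $\mathcal F_0/\mathcal F_1$ is a line bundle of degree $(c,E_v)-\sum m_i$ on $\rho(E_v)\cong\mathbb P^1$. Apply Proposition 3(b) to the legs, use (2.3), and twist by $-kE_v$. This gives
$$q_k(c)=h^0(\mathcal F_k/\mathcal F_{k+1})\geq a_k(c),$$
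with equality for $k\gg0$ by (3.2).

Suppose that (SW$_h$) holds for all $h$. Proposition 2 then forces $a_k(c)=q_k(c)$ for all $k$ and $c$.

Take $c=E_e^*$, where $e$ is the end of a leg. The $v_i$-coefficient of $c_i$ is $-1/\det\Gamma_i$ on that leg and $0$ on the others. By (2.1), all $m_i\geq0$. A section defining a cut on $E_e$, and the constant function on the other legs, show that all $m_i=0$. So $a_0(c)=q_0(c)=1$, and there is a section $s\in F_0$ whose restriction to $E_v$ has no zeros or poles.

Write $\operatorname{div}s=l+A$ as in §2. Applying (2.1) on the legs gives $l_{v_i}\ge0$. Hence $l_{v_i}=0$ and $A$ misses $E_v$. Comparing $v_i$-coefficients in (2.1) now gives
$$\sum_{w\in\Gamma_i}\alpha_w\,(A\cdot E_w)=\begin{cases}1&e\in\Gamma_i,\\0&e\notin\Gamma_i,\end{cases}$$
where $\alpha_w$ is the determinant of the part of the leg beyond $w$.

Here $\alpha_w=1$ at the end of the leg, and $\alpha_w\geq2$ elsewhere. So $A$ is a single cut on $E_e$, and it is natural. This holds for every end $e$, so $X$ is a splice quotient by the End Curve Theorem. This contradiction shows that some (SW$_h$) fails.

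## References

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[BL] M. Borodzik, C. Livingston, Heegaard Floer homology and rational cuspidal curves, *Forum Math. Sigma* 2 (2014).

[BN1] G. Braun, A. Némethi, Invariants of Newton non-degenerate surface singularities, *Compos. Math.* 143 (2007); arXiv:math/0609093.

[BN2] G. Braun, A. Némethi, Surgery formula for Seiberg–Witten invariants of negative definite plumbed 3-manifolds, *J. Reine Angew. Math.* 638 (2010); arXiv:0704.3145.

[CDG] A. Campillo, F. Delgado, S. M. Gusein-Zade, Poincaré series of a rational surface singularity, *Invent. Math.* 155 (2004).

[FLMN] J. Fernández de Bobadilla, I. Luengo, A. Melle-Hernández, A. Némethi, On rational cuspidal projective plane curves, *Proc. London Math. Soc.* 92 (2006).

[LMN] I. Luengo-Velasco, A. Melle-Hernández, A. Némethi, Links and analytic invariants of superisolated singularities, *J. Algebraic Geom.* 14 (2005).

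[N1] A. Némethi, Line bundles associated with normal surface singularities, arXiv:math/0310084.

[N2] A. Némethi, The cohomology of line bundles of splice-quotient singularities, *Adv. Math.* 229 (2012); arXiv:0810.4129.

[NN1] A. Némethi, L. I. Nicolaescu, Seiberg–Witten invariants and surface singularities, *Geom. Topol.* 6 (2002).

[NN2] A. Némethi, L. I. Nicolaescu, Seiberg–Witten invariants and surface singularities II (singularities with good $\mathbb C^*$-action), arXiv:math/0201120.

[NN3] A. Némethi, L. I. Nicolaescu, Seiberg–Witten invariants and surface singularities III (splicings and cyclic covers), arXiv:math/0207018.

[NO] A. Némethi, T. Okuma, The Seiberg–Witten invariant conjecture for splice-quotients, *J. London Math. Soc.* 78 (2008).

[NW1] W. D. Neumann, J. Wahl, Casson invariant of links of singularities, *Comment. Math. Helv.* 65 (1990).

[NW2] W. D. Neumann, J. Wahl, The End Curve Theorem for normal complex surface singularities, *J. Eur. Math. Soc.* 12 (2010); arXiv:0804.4644.

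[O] T. Okuma, The geometric genus of splice-quotient singularities, *Trans. Amer. Math. Soc.* 360 (2008); arXiv:math/0610464.

[P] H. Pinkham, Normal surface singularities with $\mathbb C^*$ action, *Math. Ann.* 227 (1977).

[S] B. Sigurðsson, The geometric genus and Seiberg–Witten invariant of Newton nondegenerate surface singularities, arXiv:1601.02572.
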